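# The finite basis problem for short-circuit logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergstra, Ponse and Staudt axiomatised the closed equations of free short-circuit logic. They asked whether their axioms are ω-complete, and whether two proposed extensions axiomatise repetition-proof and contractive short-circuit logic. We prove that the axioms are ω-complete over every nonempty set of atoms, and that they remain complete and ω-complete when an undefined truth value is added with two axioms. We then show that the repetition-proof and contractive logics have no finite equational axiomatisation as soon as there are two atoms. This holds even for closed equations, even with axiom schemes, and for every logic in between. For closed equations, the threshold of two atoms is sharp.

## 1. Setting and results

Terms are built from variables, atoms from a set $A$, the constants $\mathsf T,\mathsf F$, and $\neg,\wedge,\vee$. The binary connectives are always short-circuit: the left argument is evaluated first, and the right one only if needed. A term is *closed* if it has no variables. The *depth* of an equation is the larger height of its two syntax trees.

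We write $x;y$ for $(x\vee\mathsf T)\wedge y$, associating to the left. We write $x^i$ for a conjunction of $i$ copies of $x$, with $x^0=\mathsf T$.

Hoare's conditional $y\triangleleft x\triangleright z$ means "if $x$ then $y$ else $z$". Its basic axioms CP are

$$x\triangleleft\mathsf T\triangleright y=x,\qquad x\triangleleft\mathsf F\triangleright y=y,\qquad \mathsf T\triangleleft x\triangleright\mathsf F=x,$$
$$x\triangleleft(y\triangleleft z\triangleright u)\triangleright v=(x\triangleleft y\triangleright v)\triangleleft z\triangleright(x\triangleleft u\triangleright v).$$

Define $\neg x=\mathsf F\triangleleft x\triangleright\mathsf T$, $x\wedge y=y\triangleleft x\triangleright\mathsf F$ and $x\vee y=\mathsf T\triangleleft x\triangleright y$. *Free short-circuit logic* FSCL consists of the resulting equations that do not mention the conditional [1]. The *repetition-proof* logic RPSCL is defined in the same way after adding, for each atom $a$,

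$$(x\triangleleft a\triangleright y)\triangleleft a\triangleright z=(x\triangleleft a\triangleright x)\triangleleft a\triangleright z,\qquad x\triangleleft a\triangleright(y\triangleleft a\triangleright z)=x\triangleleft a\triangleright(z\triangleleft a\triangleright z).$$

For the stronger *contractive* logic CSCL, both right-hand sides are replaced by $x\triangleleft a\triangleright z$. A *ground basis* of a logic is a set of equations, without the conditional, whose closed consequences are exactly the closed theorems of the logic.

We use Staudt's evaluation trees [2]. Write $p(X,Y)$ for the tree with root $p$, true branch $X$ and false branch $Y$. The tree $se(t)$ of a constant is the corresponding leaf, and $se(p)=p(\mathsf T,\mathsf F)$ for an atom or variable $p$. The connectives replace leaves:

$$se(\neg s)=se(s)[\mathsf T\mapsto\mathsf F,\mathsf F\mapsto\mathsf T],$$
$$se(s\wedge t)=se(s)[\mathsf T\mapsto se(t)],\qquad se(s\vee t)=se(s)[\mathsf F\mapsto se(t)].$$

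The three-valued version [4] has a further constant $\mathsf U$, whose leaves are never replaced. (In [4] every node also has a third child $\mathsf U$. It carries no information, so we omit it.) The constant $\mathsf U$ occurs only in Theorem 1 and its proof.

### Previous results

The set EqFSCL consists of the ten axioms

$$\mathsf F=\neg\mathsf T,\quad x\vee y=\neg(\neg x\wedge\neg y),\quad \neg\neg x=x,\quad \mathsf T\wedge x=x,\quad x\wedge\mathsf T=x,\quad \mathsf F\wedge x=\mathsf F,$$
$$(x\wedge y)\wedge z=x\wedge(y\wedge z),\quad x\wedge\mathsf F=\neg x\wedge\mathsf F,\quad (x\wedge\mathsf F)\vee y=(x\vee\mathsf T)\wedge y,$$
$$(x\wedge y)\vee(z\wedge\mathsf F)=(x\vee(z\wedge\mathsf F))\wedge(y\vee(z\wedge\mathsf F)).$$

**Theorem 0** ([1, 2, 3])**.** For closed terms $P,Q$ without $\mathsf U$, the equation $P=Q$ is derivable from EqFSCL iff $se(P)=se(Q)$ iff it is a theorem of FSCL.

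By reading variables as fresh atoms, one sees that every $\mathsf U$-free equation whose sides have the same tree is derivable. We call such equations, and their substitution instances, *free laws*.

Three questions left open in [1] concern us here.

1. Is EqFSCL *ω-complete*? That is, is an equation derivable whenever all its closed instances are? The issue is finite $A$, where there are no fresh atoms.
2. Does EqFSCL with four proposed schemes form a ground basis of CSCL?
3. Does EqFSCL with eight proposed schemes form a ground basis of RPSCL?

Regenboog [9] proved that CP is ω-complete when $|A|\ge2$. Later work gave an independent version of EqFSCL [3]. It also gave finite axiomatisations, two- and three-valued, of memorising short-circuit logic [4], conditional short-circuit logic [5], and fully evaluated logics [6].

To my knowledge the three questions have remained open. So has the completeness, for the three-valued free logic of [4], of

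$$\mathrm{EqFSCL}^{\mathsf U}=\mathrm{EqFSCL}\cup\{\neg\mathsf U=\mathsf U,\ \mathsf U\wedge x=\mathsf U\}.$$

### New results

**Theorem 1.** Let $A\neq\emptyset$. For terms $s,t$ that may contain variables and $\mathsf U$, the following are equivalent:

- (a) $\mathrm{EqFSCL}^{\mathsf U}\vdash s=t$;
- (b) $se(s)=se(t)$;
- (c) $se(\sigma s)=se(\sigma t)$ for every substitution $\sigma$ of closed $\mathsf U$-free terms.

For $\mathsf U$-free $s,t$, EqFSCL suffices in (a). In particular, both axiom sets are ω-complete.

**Theorem 2.** Let $|A|\ge2$. There are closed theorems $L_n=R_n$ of RPSCL, of size $O(n)$, with the following property. Let $E$ be any set of equations of depth at most $k$, all of whose closed instances are theorems of CSCL. Then $E\nvdash L_n=R_n$ for all $n\ge300(k+5)$.

Thus no congruence between the closed theories of RPSCL and CSCL can be axiomatised by finitely many equations, or by finitely many schemes whose parameters range over atoms. Questions 2 and 3 have negative answers, and adding finitely many schemes cannot repair either proposal.

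**Theorem 3.** Each of RPSCL and CSCL has a finite ground basis if and only if $|A|\le1$.

Sections 2 and 3 prove Theorem 2. The general strategy, finding a syntactic property preserved by all small axioms, is familiar from process algebra [10]. Sections 4 and 5 prove Theorems 3 and 1.

## 2. Runs

When a closed term is evaluated, each atom occurrence that is reached receives a value $0$ or $1$. Record an atom $p$ receiving value $v$ by the letter $p_v$. An evaluation is a *run* if consecutive letters with the same atom have the same value.

At any moment of a run, the *history* is the word read so far, with each block of equal letters contracted to one letter. The final history is the *trace*.

**Lemma 4.** Closed terms are equal in RPSCL iff their runs give the same pairs (word, result). They are equal in CSCL iff their runs give the same pairs (trace, result).

*Proof.* This restates the tree semantics of [7, 8]. Extend runs to terms with the conditional. Both relations are congruences and satisfy the closed instances of the respective axioms.

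Conversely, by [7, 8], every closed term is provably equal to a tree, written with conditionals, of the following kind. In the contractive case, no node has a child labelled by the same atom. In the repetition-proof case, every such child has two identical branches. A tree of the first kind is determined by its traces and results. A tree of the second kind is determined by its runs, because a branch that a run cannot take is a copy of its sibling. ∎

Write $\approx$ for equality in CSCL.

From now on a *subterm* means an occurrence. A run visits a subterm $S$ at most once. Its history when it starts evaluating $S$ is an *entry* of $S$. Its history when $S$ returns a value $v$ is an *exit of $S$ with value $v$*.

A *valuation* is a map $\alpha:A\to\{0,1\}$. The letter $p_v$ *agrees* with $\alpha$ if $\alpha(p)=v$. A history *fits* $\alpha$ if it is empty or its last letter agrees with $\alpha$.

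We use three elementary facts.

**(R1) Determinism.** Two runs of a term whose traces begin with $w$ coincide for as long as the history is a prefix of $w$. Indeed, each value read is either forced by the preceding letter or given by the next letter of the trace.

**(R2) Continuation.** Consider the point at which $S$ is entered, or the point at which it returns a given value. If the history there fits $\alpha$, we can complete the run by *following* $\alpha$, that is, by giving every further atom its $\alpha$-value. The further word and the final result depend only on the point and on $\alpha$.

**(R3) Replacement.** Replace a subterm $Z$ by a term $Z'\approx Z$. Runs with the same trace then visit the same positions not strictly inside $Z$, with the same entries, exits and values. This holds because the effect of a subterm on the history depends only on its own pairs (trace, result).

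## 3. Proof of Theorem 2

### 3.1 The equations

Fix distinct atoms $a,b$ and put

$$c=b;a,\qquad d=c\vee\mathsf T,\qquad g=((\neg c\wedge d)\vee c)\wedge d^2.$$

Both $c$ and $d$ read $b$ and then $a$. The term $c$ returns the value of $a$, while $d$ returns $1$.

If the first two values of $a$ read by $g$ are $1,0$, then $g$ reads the atoms $baba$ and returns $0$. Otherwise it reads $babababa$ and returns $1$. In particular, $g$ returns $1$ when it follows any valuation.

Define $C_0[x]=x$ and $C_{j+1}[x]=\neg C_j[x]\wedge g$, and put

$$L_n=C_n[a\wedge\neg b\wedge\neg b]\wedge b\wedge b,$$
$$R_n=\big((a\wedge\neg b)\vee(C_n[\mathsf F]\wedge b)\big)\wedge\big(b\vee(C_n[\mathsf T]\wedge b\wedge b)\big).$$

The left side has one copy of a long chain and the right side has two. We will show that small axioms cannot split the chain.

**Lemma 5.** $L_n=R_n$ is a theorem of RPSCL.

*Proof.* We compare runs, using Lemma 4.

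After reading $a_0$ or $a_1b_1$, both sides continue as $C_n[\mathsf F]$. If this returns $0$, both return $0$. Otherwise both either read $b_0$ and return $0$, or read $b_1b_1$ and return $1$.

After reading $a_1b_0$, both sides read a second $b$, necessarily with value $0$. Both then continue as $C_n[\mathsf T]\wedge b\wedge b$. ∎

Fix $k$ and $n\ge300(k+5)$, and set

$$\kappa=1200,\qquad M=4n-3\ge(k+4)\kappa.$$

Number the copies of $g$ in $L_n$ as $g_1,\dots,g_n$, from the inside out. A run starts the chain at $g_2$ if its trace begins with $a_1b_0$, and at $g_1$ otherwise. From index $j$ it moves to $j+1$ if $g_j$ returns $0$, and to $j+2$ if $g_j$ returns $1$. At index $n+1$ it stops with result $0$. At index $n+2$ it reads $b$ and returns that value.

**Lemma 6.**

- (a) Every trace of $L_n$ starts with $a$, alternates between $a$ and $b$, and has length in $[M,M+9]$.
- (b) Let $w$ be a prefix of a trace with $1\le|w|\le M-10$, and let $\alpha$ be a valuation. Then $w$ extends to two traces whose letters after position $|w|+12$ all agree with $\alpha$. One ends in $a$ and has result $0$. The other ends in $b$ and has result $\alpha(b)$.

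*Proof.* (a) Each unit increase of the index accounts for four letters. A $b$ read before the chain merges with the first $b$ of the chain. Runs starting at $g_1$ therefore have traces of length $4n+1$ or $4n+6$. Those starting at $g_2$ have length $4n-3$ or $4n+2$.

(b) Extend $w$ by at most eight letters, until a copy of $g$ has just finished. By (a), at least two letters remain, so another copy of $g$ comes next.

In one run, follow $\alpha$ from here. In the other, make the next copy return $0$, which takes four letters, and then follow $\alpha$. While following $\alpha$, the index increases in steps of two. The two runs have indices of opposite parity, so one finishes at $n+1$ and the other at $n+2$. ∎

### 3.2 Exits of subterms

In Sections 3.2 and 3.3, $S$ is a subterm of an arbitrary closed term $t\approx L_n$. Lemma 6 applies to the traces of $t$.

Let $\mu(S)$ be the greatest length of an exit of $S$, if $S$ is ever visited. On visited subterms, $\mu$ is monotone under inclusion.

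**Lemma 7.** At most $80$ positive integers occur as lengths of exits of $S$.

*Proof.* Take two exits with the same value and the same last letter. Complete both runs by following one valuation that they fit. By (R2), the same number of letters is added to both histories. By Lemma 6(a), the exit lengths differ by at most $9$. There are two values and four possible last letters, which gives at most $2\cdot4\cdot10$ lengths. ∎

The next lemma is the heart of the proof. It says that a long subterm uses both return values for late exits, and this excludes early exits.

**Lemma 8.** Suppose some run enters $S$ with a history of length at most $1$ and leaves it with a history of length $j\ge\kappa$. Let $\alpha$ be a valuation, and assume $\alpha(b)=1$ or $\mu(S)<M$. Then:

- (a) for each value, $S$ has an exit with that value that fits $\alpha$;
- (b) every exit of $S$ that fits $\alpha$ has length at least $j-\kappa$.

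*Proof.* Consider the $81$ disjoint intervals $[i,i+12]$ with $i=j-20-13q$ and $0\le q\le80$. By Lemma 7, one of them contains no exit length. For this interval,

$$i\ge j-1060\ge1,\qquad i\le M-11.$$

Apply Lemma 6(b) to the length-$i$ prefix of the given run's trace. By (R1), both resulting runs enter $S$ and do not leave it with a history shorter than $i$. By the choice of the interval, both leave it with histories longer than $i+12$. Hence both exits fit $\alpha$, and both runs follow $\alpha$ afterwards.

Suppose these two exits had the same value. By (R2), the runs would then read the same further word and give the same result. If that word is nonempty, the traces end in the same atom, contrary to Lemma 6(b). If it is empty, then $\mu(S)\ge M$, so $\alpha(b)=1$, and the results differ by Lemma 6(b). Both cases are impossible, which proves (a).

For (b), let $w$ be any exit that fits $\alpha$. One of the two exits just constructed, say $w'$, has the same value. Following $\alpha$ from $w$ and from $w'$ reads the same word. Let $\ell$ be its contracted length. By Lemma 6(a),

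$$|w|+\ell\ge M,\qquad |w'|+\ell-1\le M+9.$$

Therefore $|w|\ge|w'|-10\ge i\ge j-\kappa$. ∎

### 3.3 Universal subterms

Call $S$ *universal* if every run of $t$ visits it.

**Lemma 9.** If $S$ is universal, all its entries have length at most $1$, and the first atom read after entering $S$ is $a$.

*Proof.* Whether an atom is read after entering $S$, and which atom is first, do not depend on the run. Some atom is read. Otherwise all runs would have the same result, contrary to Lemma 6(b).

If one entry is empty, all are, and the first atom is $a$. So assume that no entry is empty.

Fix $u\in\{0,1\}$ and a valuation with $\alpha(a)=1-u$ and $\alpha(b)=0$. Compare the run that follows $\alpha$ throughout with the run whose trace starts with $a_u$ and agrees with $\alpha$ thereafter. Their traces start with $a_0b_0$ and $a_1b_0$, in some order. In $L_n$ these traces start the chain at $g_1$ and $g_2$ respectively, and every visited copy of $g$ returns $1$. So the traces end in different atoms.

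Suppose the second run entered $S$ with a history of length at least $2$, or the first atom read after entry were not $a$. Then both runs would follow $\alpha$ after entering $S$. By (R2) they would end in the same atom, a contradiction.

So the first atom is $a$, and the second run has entry $a_u$. By (R1), so does every run starting with $a_u$. Since $u$ was arbitrary, the lemma follows. ∎

Consequently, Lemma 8 applies with $j=\mu(S)$ to every universal $S$ with $\mu(S)\ge\kappa$.

**Lemma 10.** Let $S$ be universal with $\kappa\le\mu(S)<M$. Then:

- (a) every exit of $S$ has length at least $\mu(S)-\kappa$;
- (b) $S$ has a universal child $S^-$ with $\mu(S^-)\ge\mu(S)-\kappa$;
- (c) $S$ has a parent $S^+$, which is universal and satisfies $\mu(S^+)\le\mu(S)+\kappa$.

*Proof.* (a) Every exit fits some valuation, so Lemma 8(b) applies.

(b) By Lemma 9, $S$ is not an atom or a constant, since then $\mu(S)\le2$. If $S=\neg X$, take $X$.

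Otherwise $S$ is $X\wedge Y$ or $X\vee Y$, and $X$ is universal. If no run skips $Y$, then $Y$ is universal and $\mu(Y)=\mu(S)$. If some run skips $Y$, its exit from $X$ is also an exit of $S$. Then $\mu(X)\ge\mu(S)-\kappa$ by (a).

(c) Since $\mu(t)\ge M$, the subterm $S$ has a parent $S^+$, which is clearly universal. Let $\alpha$ be identically $1$. By Lemma 8(a), $S$ has exits of both values that fit $\alpha$.

Whatever the connective of $S^+$, at least one of the two values makes $S^+$ return immediately. So $S^+$ has an exit $w$ that fits $\alpha$, with $|w|\le\mu(S)$. Lemma 8(b), applied to $S^+$, gives $|w|\ge\mu(S^+)-\kappa$. ∎

Call a term $t\approx L_n$ **shared** if it has a universal subterm $S$ with $\kappa\le\mu(S)<M$.

**Lemma 11.** $L_n$ is shared and $R_n$ is not.

*Proof.* In $L_n$, the subterm $C_{300}[a\wedge\neg b\wedge\neg b]$ is universal and has $\mu=1205$.

Write $R_n=(P\vee Q)\wedge Q'$ with $P=a\wedge\neg b$. Runs starting with $a_1b_0$ skip $Q$. The run in which every atom is false skips $Q'$. So a universal subterm either lies in $P$, and has $\mu\le2$, or is $P\vee Q$ or $R_n$. The last two have $\mu\ge M$, as the all-false run shows. ∎

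### 3.4 Valid equations preserve early calls

The axioms in $E$ are only assumed to have valid closed instances. The next lemma extracts the information we need about their variables.

Let $l(x)$ be a term with no variable other than $x$, and let $u\in\{0,1\}$. Say that $l$ *calls $x$ early at $u$* if its evaluation, with $a$ given the value $u$, reaches an occurrence of $x$ before reading any atom other than $a$.

**Lemma 12.** Suppose $l(P)\approx r(P)$ for all closed $P$. If $l$ calls $x$ early at $u$, then so does $r$.

*Proof.* Let $q$ exceed the number of leaves in the syntax tree of $r$, and take

$$P=a;(b\wedge d^q);d^q.$$

The term $P$ always returns $1$. Its traces start and end with $a$, and the values of these two letters are unconstrained. A trace has length $4q+1$ if its first $b$ is true, and $2q+1$ otherwise. Call the corresponding visits to $P$ *long* and *short*.

For $v\in\{0,1\}$, let $h_v$ be the greatest length of a trace of $l(P)$ starting with $a_ub_v$. In such a run, the letter $b_v$ is read during the first visit to $P$ and decides whether that visit is long. The possible continuations after the visit are the same in both cases. Hence

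$$h_1-h_0=2q.$$

Suppose $r$ does not call $x$ early at $u$. Then $r(P)$ reads $a_ub_v$ before any visit to $P$. A run of $r(P)$ with a longest trace starting with $a_ub_v$ makes only long visits, because a short visit could be replaced by a long one with the same first and last letters.

Each long visit adds $4q$ or $4q+1$ letters to the history. Each other leaf of $r$ adds at most one. Since $l(P)$ and $r(P)$ have the same traces, both $h_0$ and $h_1$ are congruent modulo $4q$ to numbers in $[0,q]$. This contradicts $h_1-h_0=2q$. ∎

### 3.5 Small axioms preserve sharing

**Lemma 13.** Let $l=r$ or $r=l$ belong to $E$. Let $t=K[\sigma l]$ and $t'=K[\sigma r]$, for a closed context $K$ and a closed substitution $\sigma$. If $t$ is shared, so is $t'$.

*Proof.* We have $t'\approx t\approx L_n$. Start with a subterm witnessing that $t$ is shared, and pass to its highest ancestor $S$ with $\mu(S)<M$. By Lemma 10(c), $\mu(S)\ge M-\kappa$.

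If $S$ is not strictly inside the replaced subterm $\sigma l$, then by (R3) its position witnesses that $t'$ is shared.

Otherwise, apply Lemma 10(b) $k$ times. This gives a universal subterm $S'$ with

$$3\kappa\le M-(k+1)\kappa\le\mu(S')<M.$$

By Lemma 10(a), all exits of $S'$ have length at least $2\kappa$.

The subterm $S'$ lies more than $k$ levels below the root of $\sigma l$. Hence it lies in a copy $V$ of $\sigma(x)$ substituted for an occurrence of some variable $x$ in $l$. The subterm $V$ is universal and $\mu(V)\ge3\kappa$. By Lemma 9, its entries have length at most $1$, and $\sigma(x)$ begins by reading $a$.

Apply Lemma 12 to $K[l]$ and $K[r]$, with all variables except $x$ instantiated by $\sigma$. For each $u\in\{0,1\}$ we obtain a copy $V_u$ of $\sigma(x)$ in $t'$, substituted for an occurrence of $x$ in $r$. Every run starting with $a_u$ enters $V_u$ with history empty or $a_u$.

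Fix a trace starting with $a_u$. Once $V$ in $t$, or $V_u$ in $t'$, has read its first atom, the history is $a_u$. From then on the trace dictates the same evaluation in both. So this run of $t'$ visits the copy of $S'$ in $V_u$, and leaves it with the same history with which the run of $t$ leaves $S'$.

If $V_0$ and $V_1$ are the same occurrence, the copy of $S'$ in it is universal and has the same value of $\mu$. Then $t'$ is shared.

It remains to exclude that they are different. In that case they are disjoint. Their least common ancestor is $X\wedge Y$ or $X\vee Y$, with $V_u$ in $X$ and $V_{1-u}$ in $Y$ for some $u$. Then:

- A run starting with $a_u$ enters $X$ with a history of length at most $1$. It passes through the copy of $S'$, so it leaves $X$ with a history of length at least $2\kappa$.
- A run starting with $a_{1-u}$ leaves $X$ before entering $V_{1-u}$. Its exit from $X$ is therefore empty or $a_{1-u}$.

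The second exit fits a valuation with $\alpha(a)=1-u$ and $\alpha(b)=1$. Lemma 8(b), applied to $X$ in $t'$, says that it has length at least $\kappa$. This is a contradiction. ∎

**Proof of Theorem 2.** A derivation of $L_n=R_n$ from $E$ gives a finite chain of terms from $L_n$ to $R_n$ in which each step applies one axiom, in either direction, in a context. Substituting $\mathsf T$ for any remaining variables makes all these terms closed. By Lemmas 11 and 13, every term in the chain is shared, whereas $R_n$ is not. Together with Lemma 5, this proves the theorem. ∎

## 4. Proof of Theorem 3

For $|A|\ge2$, apply Theorem 2. For $A=\emptyset$, the truth tables form a ground basis. So let $A=\{a\}$.

**CSCL.** By Lemma 4 there are only six classes of closed terms, represented by $\mathsf T$, $\mathsf F$, $a$, $\neg a$, $a\vee\mathsf T$ and $a\wedge\mathsf F$. The operation tables on these representatives form a finite ground basis.

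**RPSCL.** Let $r,s,t$ range over $\{\mathsf T,\mathsf F\}$. If $P$ or $Q$ has the form $z;t$, then $P\triangleleft a\triangleright Q$ can be expressed by a term $[P,Q]$ without the conditional:

$$[y,\ z;\mathsf F]=(a\vee(z;\mathsf F))\wedge y,\qquad [y,\ z;\mathsf T]=(\neg a\wedge(z;\mathsf T))\vee y.$$

To exchange the two arguments, exchange $a$ and $\neg a$. Where two definitions apply, they agree by a free law.

Put $W=[x;r,\ y;s]$ and add the following finitely many equations to EqFSCL:

1. $a;W=[a;x;r,\ a;y;s]$.
2. $[W,\ z;t]=[a;x;r,\ z;t]$ and $[z;t,\ W]=[z;t,\ a;y;s]$.
3. $[z;\mathsf T,\ \mathsf T]\wedge W=[z;W,\ a;y;s]$ and $[\mathsf T,\ z;\mathsf T]\wedge W=[a;x;r,\ z;W]$.

Each is a theorem of RPSCL. To see this, expand it with CP and apply a repetition-proof scheme wherever $W$ immediately follows the first $a$.

Let $e=a\vee\mathsf T$. The *normal forms* are $\mathsf T$, $\mathsf F$ and the *brackets* $[e^i;r,\ e^j;s]$ with $i,j\ge0$. Such a bracket either reads $a_1$ exactly $i+1$ times and returns $r$, or reads $a_0$ exactly $j+1$ times and returns $s$. So distinct normal forms are distinct in RPSCL, and it suffices to derive a normal form for every closed term.

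Free laws handle the atom $a$, negations of normal forms, and conjunctions of a normal form with a constant. They also eliminate $\vee$. There remains $P\wedge Q$, where $P=[e^i;r,\ e^j;s]$ and $Q$ are brackets. Note that (1) turns any term $e^h;Q$ into a bracket.

- If $r=s=\mathsf F$, then $P\wedge Q=P$ is a free law.
- If $r=\mathsf T$ and $s=\mathsf F$, a free law gives $P\wedge Q=[e^i;Q,\ e^j;\mathsf F]$. Apply (1) and (2). The case $r=\mathsf F$, $s=\mathsf T$ is symmetric.
- If $r=s=\mathsf T$, assume $i\ge j$ by symmetry. By (1) and free laws, $P\wedge Q=e^j;([e^{i-j};\mathsf T,\ \mathsf T]\wedge Q)$. Apply (3), then (1) and (2) inside the parentheses, and finally (1) outside.

This proves Theorem 3. ∎

## 5. Proof of Theorem 1

A substitution $\sigma$ acts on trees. It fixes leaves, acts branchwise at atoms, and at variables satisfies

$$\sigma(x(X,Y))=se(\sigma x)[\mathsf T\mapsto\sigma X,\ \mathsf F\mapsto\sigma Y].$$

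By induction, $se(\sigma t)=\sigma(se(t))$. So equality of trees is preserved by substitutions as well as by contexts. Both sides of every axiom have the same tree, which gives (a)⇒(b)⇒(c).

### 5.1 From (c) to (b)

Let $se(s)$ and $se(t)$ have height at most $k$ and variables among $x_1,\dots,x_m$. Choose $a\in A$, and put $e=a\vee\mathsf T$, $H=2k+m+2$, and

$$\sigma(x_i)=(a\wedge e^{k+i});\ e^{H-2-k-i};\ a.$$

In the tree of $\sigma(x_i)$, all leaves in the true branch have depth $H$, and all leaves in the false branch have depth $H-k-i$. Each branch contains both $\mathsf T$ and $\mathsf F$.

We show that $\sigma$ is injective on trees $Z$ of height at most $k$ over these variables. The height of $\sigma(p(X,Y))$ exceeds the larger of the heights of $\sigma X$ and $\sigma Y$ by $H$ if $p$ is a variable, and by $1$ if $p$ is an atom. Hence the height of $\sigma Z$ is congruent modulo $H$ to a number in $[0,k]$.

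The *imbalance* of a non-leaf tree is the height of its true branch minus that of its false branch. If the root of $Z$ is an atom, the imbalance of $\sigma Z$ is congruent modulo $H$ to a number in $[-k,k]$. If the root is $x_i$, the imbalance is exactly $k+i$.

The integers $-k,\dots,k+m$ are distinct modulo $H$, and $\sigma$ keeps leaves and atom labels. Therefore $\sigma Z$ determines the root label of $Z$. If $Z=p(X,Y)$, then $\sigma X$ and $\sigma Y$ occur in $\sigma Z$ at positions that depend only on $p$. Injectivity follows by induction, so (c) implies (b).

For $\mathsf U$-free terms, (b) says that $s=t$ is a free law. Thus EqFSCL is ω-complete.

### 5.2 From (b) to (a)

Write $\vdash$ for derivability from $\mathrm{EqFSCL}^{\mathsf U}$. In inductions on terms we eliminate $\vee$ by its defining axiom.

**Step 1: terms that cannot return true.** Call $t$ *negative* if $\vdash t=t\wedge\mathsf F$. Put

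$$\langle x,y,z\rangle=(x\vee(z\wedge\mathsf F))\wedge(y\wedge\mathsf F).$$

For a tree $X$ without $\mathsf T$-leaves, define a term $\widehat X$ by

$$\widehat{\mathsf F}=\mathsf F,\qquad\widehat{\mathsf U}=\mathsf U,\qquad\widehat{p(X,Y)}=\langle p,\widehat X,\widehat Y\rangle.$$

Then $\widehat X$ is negative and has tree $X$. For every term $t$ and all trees $X,Y$ without $\mathsf T$-leaves, we claim that

$$\vdash\langle t,\widehat X,\widehat Y\rangle=\widehat Z,\qquad\text{where } Z=se(t)[\mathsf T\mapsto X,\mathsf F\mapsto Y].$$

Use induction on $t$. For atoms and variables this is the definition. For $\mathsf U$ it follows from the two $\mathsf U$-axioms, which also give $\mathsf U\vee x=\mathsf U$. The other cases follow from the free laws

$$\langle\mathsf T,y,z\rangle=y\wedge\mathsf F,\qquad\langle\mathsf F,y,z\rangle=z\wedge\mathsf F,$$
$$\langle\neg x,y,z\rangle=\langle x,z,y\rangle,\qquad\langle x\wedge x',y,z\rangle=\langle x,\langle x',y,z\rangle,z\rangle.$$

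Taking $X=Y=\mathsf F$ and using the free law $\langle x,\mathsf F,\mathsf F\rangle=x\wedge\mathsf F$, we obtain

$$\vdash t=\widehat{se(t)}\quad\text{for every negative } t.\tag{$*$}$$

**Step 2: encoding undefined branches.** Call a tree *dead* if all its leaves are $\mathsf U$, and *live* otherwise. For each atom or variable $p$ and each dead tree $D$, take new variables $y_{p,D}$ and $z_{p,D}$. Let $\theta$ fix the old variables and satisfy

$$\theta(y_{p,D})=p\wedge\widehat D,\qquad\theta(z_{p,D})=\neg p\wedge\widehat D.$$

Define a map $\varphi$ from live trees to $\mathsf U$-free trees. It fixes $\mathsf T$ and $\mathsf F$. For live $X,Y$ and dead $D$, put

$$\varphi(p(X,Y))=p(\varphi X,\varphi Y),$$
$$\varphi(p(D,Y))=y_{p,D}(\varphi Y,\varphi Y),\qquad\varphi(p(X,D))=z_{p,D}(\varphi X,\varphi X).$$

Replacing $\mathsf T$- and $\mathsf F$-leaves by live trees keeps live subtrees live and leaves dead subtrees unchanged. So, by induction, for live $X,Y,Z$,

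$$\varphi(X[\mathsf T\mapsto Y,\mathsf F\mapsto Z])=(\varphi X)[\mathsf T\mapsto\varphi Y,\mathsf F\mapsto\varphi Z].\tag{$**$}$$

Call a term $t$ over the old variables *represented* if one of the following holds:

- $se(t)$ is dead and $t$ is negative;
- $se(t)$ is live and $\vdash t=\theta t'$ for some $\mathsf U$-free $t'$ with $se(t')=\varphi(se(t))$.

This property is invariant under derivable equality. Two represented terms $s,t$ with the same tree are derivably equal. In the dead case this follows from $(*)$. In the live case $s'=t'$ is a free law, and we apply $\theta$. It remains to show that every term is represented.

**Step 3: negative terms are represented.** By $(*)$ it suffices to treat the terms $\widehat Z$. We use induction on $Z$. Dead trees and the leaf $\mathsf F$ are immediate.

Let $X,Y$ be live, with $\widehat X,\widehat Y$ represented by $t_X,t_Y$, and let $D$ be dead. For $Z=p(X,Y)$, take $\langle p,t_X,t_Y\rangle$.

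For $Z=p(D,Y)$, take $y_{p,D};t_Y$, whose tree is $\varphi Z$. Its image under $\theta$ is derivably equal to $(p\wedge\widehat D);\widehat Y$. That term is negative and has tree $Z$, so it equals $\widehat Z$ by $(*)$. The case $Z=p(X,D)$ is symmetric.

**Step 4: all terms are represented.** Use induction on terms. Atoms, variables and constants are immediate. If all arguments of a negation or conjunction have live trees, apply the same connective to their representatives and use $(**)$.

If an argument of a conjunction has a dead tree, that argument is negative by induction. The conjunction is then negative too, by associativity and $\mathsf F\wedge x=\mathsf F$. So Step 3 applies.

Finally, consider $\neg t$ with $se(t)$ dead. Both $t$ and $t;\mathsf U$ are negative and have the same tree, so they are derivably equal by $(*)$. The free law $\neg(x;y)=x;\neg y$ now gives

$$\vdash\neg t=\neg(t;\mathsf U)=t;\neg\mathsf U=t;\mathsf U=t.$$

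Hence $\neg t$ is represented. This completes the proof of Theorem 1. ∎
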